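\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fs}{\mathfrak{s}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Ham}{Ham}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title{$C^0$-limits of Legendrian Submanifolds via Displacement Energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nakamura showed that a smooth $C^0$-limit of closed Legendrian submanifolds without short Reeb chords is Legendrian, under each of three sets of additional hypotheses. His proof treats the three cases separately, two of them by Floer-theoretic estimates for Reeb chords.

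We give one short proof that needs none of the additional hypotheses. Its only input from the theory of holomorphic curves is Polterovich's bound on the displacement energy of a rational Lagrangian, applied in a cotangent bundle. The same argument extends the theorem of Laudenbach and Sikorav on limits of Lagrangians to all symplectic manifolds.
\end{abstract}

\maketitle

\section{Introduction}

A closed Lagrangian submanifold of a geometrically bounded symplectic manifold has positive displacement energy. Polterovich \cite{pol93} proved this for rational Lagrangians, and Chekanov \cite{che98} proved it in general. Laudenbach and Sikorav \cite{ls94} found that a closed, connected, half-dimensional submanifold that is not Lagrangian can be displaced at arbitrarily small cost, unless its normal bundle prevents this. Playing rigidity against this flexibility, they showed in $\R^{2n}$ and in certain other manifolds that smooth $C^0$-limits of Lagrangian embeddings are Lagrangian.

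Legendrian embeddings can converge to a non-Legendrian one. The main theorem of Nakamura \cite[Theorem 3.4]{nak20} says that this forces short Reeb chords to appear, in three situations which we recall in Section \ref{sec:limits}. In the first, he applies a construction of Mohnke \cite{moh01} and combines the displacement theorem of \cite{ls94} with Chekanov's theorem and an area estimate for holomorphic discs. The second uses a contact version of the displacement theorem and an energy-capacity inequality of Dimitroglou Rizell and Sullivan \cite{drs20a}. The third uses work of Rosen and Zhang \cite{rz20} and the persistence of Legendrian contact homology \cite{drs20b}. By developing a relative Rabinowitz--Floer complex, Dimitroglou Rizell and Sullivan \cite[Corollary 1.7]{drs24} later extended the result to closed contact manifolds and their open subsets. They also settled the related problem in which the convergence is induced by contactomorphisms \cite{drs22}.

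In this note we prove Nakamura's theorem for every cooriented contact manifold (Theorem \ref{thm:leg}). The proof uses no Floer theory of Legendrians, no area estimates for holomorphic discs, and none of the displacement results of \cite{ls94,nak20,rz20}. As in Nakamura's first case, we start from Mohnke's Lagrangians in the symplectization. Two observations then make this one construction sufficient.

First, the ambient manifold can be exchanged. After multiplication by a small ball, the relevant part of the symplectization embeds in a cotangent bundle. There the products of Mohnke's Lagrangians with a fixed small torus are rational, with a common constant, so Polterovich's bound applies.

Second, the limit of these Lagrangians need not be a manifold. It may be singular if the Reeb field is tangent to the limiting submanifold, but it always consists of two smooth sheets joined along a seam of lower dimension. An elementary argument due to Usher \cite{ush14,ush15}, which we prove in full, shows that one of the sheets is Lagrangian. This is equivalent to the theorem.

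The method also removes the assumption of geometric boundedness from the Lagrangian statement (Theorem \ref{thm:lag}). The two theorems answer the questions in \cite[Section 3]{nak20} on whether the assumptions on the ambient manifold are needed.

\section{Displacing limits of rational Lagrangians}\label{sec:displacing}

Let $L$ be a closed manifold and $m\geq1$. In this section
\[
V=T^*(L\times\R^m)=T^*L\times\R^{2m},
\]
with Liouville form $\theta$ and symplectic form $\omega=d\theta$. We write $\phi^H_t$ for the flow of a compactly supported Hamiltonian $H$, and $\Ham(V)$ for the group of time-one maps. The Hofer norm $\|\phi\|$ is the infimum of $\int_0^1\osc H_t\,dt$ over all $H$ with $\phi^H_1=\phi$, where $\osc=\max-\min$. The following facts are elementary (see \cite{pol01}): the pseudometric $d(\phi,\psi)=\|\phi\psi^{-1}\|$ is bi-invariant, the path $\phi^H_t\phi^G_t$ is generated by $H_t+G_t\circ(\phi^H_t)^{-1}$, and
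\begin{equation}\label{eq:hofer}
d(\phi^H_t,\phi^G_t)\leq\int_0^t\osc(H_\tau-G_\tau)\,d\tau\qquad(t\geq0).
\end{equation}
The displacement energy $e(Z)$ of a compact set $Z$ is the infimum of $\|\phi\|$ over all $\phi$ with $\phi(Z)\cap Z=\emptyset$.

For $a>0$, call a closed connected Lagrangian submanifold \emph{$a$-rational} if every disc with boundary on it has symplectic area in $a\Z$. Since $V$ is geometrically bounded, we have the following classical bound.

\begin{thm}[Polterovich \cite{pol93}; see also \cite{che98}]\label{thm:pol}
Every $a$-rational Lagrangian submanifold of $V$ has displacement energy at least $a/2$.
\end{thm}

This bound restricts the sets on which such Lagrangians can accumulate.

\begin{prop}\label{prop:core}
Let $Z\subseteq V$ be compact and let $a>0$. Suppose that every neighbourhood of $Z$ contains an $a$-rational Lagrangian. Then there is a non-empty closed set $C\subseteq Z$ with the following property.
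\begin{itemize}
\item[$(\ast)$] Let $z\in C$, and let $Q\subseteq V$ be a submanifold with $\dim Q\leq\frac12\dim V$ that contains all points of $C$ near $z$. Then $T_zQ$ is Lagrangian, and $C$ contains a neighbourhood of $z$ in $Q$.
\end{itemize}
\end{prop}

\begin{rmk}
The set $C$ is Usher's \emph{rigid locus} of $Z$, and the proof below follows \cite[Section 2]{ush15}. We replace his appeal to Banyaga's fragmentation lemma by a direct estimate.
\end{rmk}

\begin{proof}[Proof of Proposition \ref{prop:core}]
A diffeomorphism that displaces $Z$ also displaces a neighbourhood of $Z$. Hence $e(Z)\geq a/2$ by Theorem \ref{thm:pol}.

Let $\Sigma\subseteq\Ham(V)$ be the $d$-closure of $\{\psi\mid\psi(Z)=Z\}$. It is a subgroup because $d$ is bi-invariant. Put
\[
\fs=\{H\in C^\infty_c(V)\mid \phi^H_t\in\Sigma\text{ for all }t\}.
\]
By \eqref{eq:hofer}, $\fs$ is closed in $C^\infty_c(V)$ under uniform limits. It is also closed under sums. Indeed, for $H,G\in\fs$ we have $\osc(G\circ\phi^H_{-\tau}-G)\leq c|\tau|$ for some constant $c$, so bi-invariance and \eqref{eq:hofer} give, for $t\geq0$,
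\[
d\big((\phi^H_{t/N}\phi^G_{t/N})^N,\phi^{H+G}_t\big)\leq N\,d\big(\phi^H_{t/N}\phi^G_{t/N},\phi^{H+G}_{t/N}\big)\leq \frac{ct^2}{N}\xrightarrow[N\to\infty]{}0.
\]

Let $C$ be the complement of the union of all open sets $O$ with $C^\infty_c(O)\subseteq\fs$. Then $C\subseteq Z$, since $V\setminus Z$ is such an open set. Conjugating flows by $\psi\in\Sigma$ shows that $\psi(O)$ is such a set whenever $O$ is, so $\Sigma$ preserves $C$. By a partition of unity, $C^\infty_c(V\setminus C)\subseteq\fs$. Any $H\in C^\infty_c(V)$ that vanishes on $C$ is a uniform limit of functions $\beta\circ H\in C^\infty_c(V\setminus C)$, where $\beta:\R\to\R$ vanishes near $0$. Therefore
\begin{equation}\label{eq:invariant}
\text{if $H\in C^\infty_c(V)$ vanishes on $C$, then $\phi^H_t\in\Sigma$ and $\phi^H_t(C)=C$ for all $t$.}
\end{equation}

Cutting off a linear function on $\R^{2m}$ gives an $H\in C_c^\infty(V)$ such that $\phi=\phi^H_1$ displaces $Z$. If $C$ were empty, then $\phi\in\Sigma$ by \eqref{eq:invariant}. We could then make $\|\phi\psi^{-1}\|$ arbitrarily small with $\psi(Z)=Z$. As $\phi\psi^{-1}$ displaces $Z$, this contradicts $e(Z)>0$. So $C\neq\emptyset$.

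Finally, let $z$ and $Q$ be as in $(\ast)$. Take local defining functions of $Q$ with independent differentials at $z$, and cut them off near $z$. This gives $H_1,\dots,H_l\in C^\infty_c(V)$ that vanish on $C$. By \eqref{eq:invariant}, the map
\[
(t_1,\dots,t_l)\mapsto\phi^{H_1}_{t_1}\cdots\phi^{H_l}_{t_l}(z)
\]
takes values in $C$, and hence in $Q$ near the origin. Its differential at the origin has image $(T_zQ)^{\perp_\omega}$, so $(T_zQ)^{\perp_\omega}\subseteq T_zQ$. As $\dim Q\leq\frac12\dim V$, equality holds. Thus $T_zQ$ is Lagrangian, and the map is a local diffeomorphism onto a neighbourhood of $z$ in $Q$.
\end{proof}

\section{$C^0$-limits of Lagrangian and Legendrian embeddings}\label{sec:limits}

All embeddings, including the limits, are smooth. The following theorem was proved in \cite{ls94} for $M=\R^{2n}$ and for geometrically bounded $M$ with $\pi_2(M,f(L))=0$, and in \cite[Theorem 3.3]{nak20} for all geometrically bounded $M$.

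\begin{thm}\label{thm:lag}
Let $(M^{2n},\omega)$ be any symplectic manifold and $L^n$ a closed manifold. If Lagrangian embeddings $f_i:L\to M$ converge uniformly to an embedding $f$, then $f$ is Lagrangian.
\end{thm}

Our main result is its contact counterpart. The proof does not depend on Theorem \ref{thm:lag}.

\begin{thm}\label{thm:leg}
Let $(M^{2n+1},\xi=\ker\alpha)$ be any cooriented contact manifold and $L^n$ a closed manifold. Suppose that Legendrian embeddings $f_i:L\to M$ converge uniformly to an embedding $f$, and that for some $\eps>0$ no $f_i(L)$ has a Reeb chord of length less than $\eps$. Then $f$ is Legendrian.
\end{thm}

\begin{rmk}
Theorem 3.4 of \cite{nak20} is this statement under any one of the following extra assumptions.
\begin{itemize}
\item[(a)] The Reeb field is nowhere tangent to $f(L)$, and a slab $M\times[s_0,s_1]$ of the symplectization embeds in a geometrically bounded symplectic manifold.
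\item[(b)] The Reeb field is nowhere tangent to $f(L)$, and $M$ is compact or is the contactization of a Liouville manifold (the contact form may be changed on a compact set).
\item[(c)] $M$ is the contactization of an exact, geometrically bounded symplectic manifold.
\end{itemize}
\end{rmk}

\begin{rmk}
The closedness of $L$ cannot be dropped, as a variant of \cite[Remark 3.5(4)]{nak20} shows. Let $g_i$ be Legendrian knots in $(\R^3,\alpha_0)$ converging uniformly to a non-Legendrian knot. In $(\R^3\times\R_s\times\R_r,\ dr+e^s\alpha_0)$ the Legendrian cylinders $(x,s)\mapsto(g_i(x),s,0)$ have no Reeb chords. Their limit is not Legendrian, although it is nowhere tangent to the Reeb field $\partial_r$.
\end{rmk}

The next lemma moves both problems into a cotangent bundle. Embedding in high codimension goes back to Gromov \cite{gro86}, and the idea of then thickening Lagrangians in the normal directions appears, for instance, in work of Shende \cite{she21}. We regard symplectic vector bundles as complex ones, and we let $\lambda_0$ be a primitive of the standard symplectic form on $\C^k$.

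\begin{lem}\label{lem:embed}
Let $(W,d\lambda)$ be an exact symplectic manifold and $\pi:W\to L$ a smooth map to a closed manifold, such that $TW$ is stably isomorphic to $\pi^*TL\otimes\C$. Let $W_0\subseteq W$ be open with compact closure. Then there are $m,k\geq1$, an open ball $B\subseteq\C^k$ about $0$, and an open embedding
\[
\Phi:W_0\times B\to V=T^*(L\times\R^m)
\]
such that $\Phi^*\theta-(\lambda+\lambda_0)$ is exact and $\Phi(w,0)$ projects to $\pi(w)\in L$ for all $w\in W_0$.
\end{lem}

\begin{proof}
Choose a proper embedding $v:W\to\R^m$. The $dv_j$ span every cotangent space of $W$, so by a partition of unity $\lambda=\sum_j u_j\,dv_j$ for some smooth $u:W\to\R^m$. Viewing $L$ as the zero section of $T^*L$, we obtain a proper embedding
\[
\iota=(\pi,v,u):W\to T^*L\times T^*\R^m=V,\qquad \iota^*\theta=\lambda.
\]
Its symplectic normal bundle $\nu$ satisfies $TW\oplus\nu\cong(\pi^*TL\otimes\C)\oplus\C^m$, so $\nu$ is stably trivial. Appending zero components to $v$ and $u$ adds trivial summands to $\nu$. We may therefore assume that $\nu\cong W\times\C^k$ with $k\geq1$.

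By the symplectic neighbourhood theorem \cite{wei71}, the germ of a symplectic manifold along a symplectic submanifold is determined by the submanifold and its symplectic normal bundle. So $\iota$ extends to an open symplectic embedding $\Phi$ of a neighbourhood of $W\times\{0\}$ in $W\times\C^k$. This neighbourhood contains $W_0\times B$ for a small ball $B$. On $W_0\times B$ the form $\Phi^*\theta-(\lambda+\lambda_0)$ is closed and restricts to zero on $W_0\times\{0\}$. Hence it is exact.
\end{proof}

We will identify $W_0\times B$ with its image in $V$. For small $a>0$, let $T_a\subseteq B$ be the product of $k$ circles about $0$, each enclosing area $a$. The periods of $\lambda_0$ on $T_a$ lie in $a\Z$.

In both theorems we may assume that $L$ is connected. Let $U$ be an open tubular neighbourhood of $f(L)$, with projection $\pi:U\to L$. After discarding finitely many terms, each $f_i$ is homotopic to $f$ within $U$. Thus $f_i:L\to U$ is a homotopy inverse of $\pi$.

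\begin{proof}[Proof of Theorem \ref{thm:lag}]
Since $f_1$ is Lagrangian, $f_1^*\omega=0$ and $f_1^*TU\cong TL\otimes\C$. Hence $\omega|_U$ has a primitive $\lambda$, and $TU\cong\pi^*TL\otimes\C$. Apply Lemma \ref{lem:embed} with $W=U$ and a neighbourhood $W_0$ of $f(L)$, and fix a torus $T_a\subseteq B$.

For large $i$ the Lagrangian $f_i(L)\times T_a\subseteq V$ is $a$-rational. Indeed, suppose that a loop $(f_i\circ\gamma,\gamma')$ on it bounds a disc in $V$. Shrinking $\gamma'$ to $0$ in $B$ and projecting to $L$ shows that $\gamma$ is contractible. As $f_i^*\lambda$ is closed, the disc has area $\int_{\gamma'}\lambda_0\in a\Z$.

Now apply Proposition \ref{prop:core} to $Z=f(L)\times T_a$. By $(\ast)$ with $Q=Z$, the set $C$ is open in $Z$ and $Z$ is Lagrangian at each point of $C$. Since $Z$ is connected, $C=Z$, and so $f$ is Lagrangian.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:leg}]
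Write $f_\infty=f$, and let $\phi^\alpha_t$ be the Reeb flow. We must show that the closed set
\[
A=\{x\in L\mid (f^*\alpha)_x=0\}
\]
is all of $L$. Choose $0<\delta<\eps/2$ so small that, for $|t|\leq2\delta$, the map $\phi^\alpha_t$ is defined on a fixed neighbourhood of $f(L)$ and takes it into $U$, and so that
\begin{equation}\label{eq:delta}
\phi^\alpha_t(f(x))\notin f(L)\qquad\text{for }x\in A\text{ and }0<|t|\leq2\delta.
\end{equation}
If the last condition could not be met, we would have $\phi^\alpha_{t_j}(f(x_j))=f(y_j)$ with $0\neq t_j\to0$ and $x_j\to x\in A$, and hence $y_j\to x$. This is impossible, because $(y,t)\mapsto\phi^\alpha_t(f(y))$ is an immersion at $(x,0)$ and so is injective near that point.

\medskip
\emph{Step 1: Rational Lagrangians.} Let $W=U\times\R$ with $\lambda=e^s\alpha$. Following \cite{moh01}, for large $i$ and for $i=\infty$ define
\[
F_i:L\times S^1\to W,\qquad F_i(x,\tau)=\big(\phi^\alpha_{\delta\cos\tau}(f_i(x)),\ \sin\tau\big).
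\]
Then $F_i\to F_\infty$ uniformly. Since the Reeb flow preserves $\alpha$,
\begin{equation}\label{eq:pullback}
F_i^*\lambda=e^{\sin\tau}\big(f_i^*\alpha-\delta\sin\tau\,d\tau\big).
\end{equation}
Let $i<\infty$. The map $F_i$ is an immersion, because the Reeb field is transverse to $\xi$ and $f_i$ is tangent to $\xi$. It is injective, because a double point would give a Reeb chord of $f_i(L)$ of length at most $2\delta<\eps$. By \eqref{eq:pullback}, $F_i^*\lambda$ is closed, so $F_i$ is a Lagrangian embedding. The periods of $F_i^*\lambda$ lie in $b\Z$, where
\[
b=\delta\int_0^{2\pi}e^{\sin\tau}\sin\tau\,d\tau>0
\]
does not depend on $i$.

Since $f_1$ is Legendrian, $f_1^*\xi\cong TL\otimes\C$, and so $\xi|_U\cong\pi^*TL\otimes\C$. As $TW\cong\xi\oplus\C$, Lemma \ref{lem:embed} applies to $W$ and a neighbourhood $W_0$ of $F_\infty(L\times S^1)$. Take $a=b/N$ with the integer $N$ so large that $T_a\subseteq B$, and put
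\[
Z_i=F_i(L\times S^1)\times T_a\subseteq W_0\times B\subseteq V.
\]
For large finite $i$ this is a closed connected Lagrangian on which all periods of $\theta$ lie in $a\Z$. It is therefore $a$-rational, by Stokes' theorem. Proposition \ref{prop:core} now gives a non-empty closed set $C\subseteq Z_\infty$ satisfying $(\ast)$.

\medskip
\emph{Step 2: The two sheets.} According to the sign of $\cos\tau$, we have $Z_\infty=Q_-\cup Q_0\cup Q_+$, where
\begin{align*}
Q_0&=f(L)\times\{-1,1\}\times T_a,\\
Q_\pm&=\big\{\big(\phi^\alpha_{\pm\delta\sqrt{1-s^2}}(f(x)),\,s,\,w\big)\ \big|\ x\in L,\ |s|<1,\ w\in T_a\big\}.
\end{align*}
The sheets $Q_\pm$ are connected submanifolds of dimension $n+1+k=\frac12\dim V$, and they may intersect each other. The seam $Q_0$ is a submanifold of dimension one less, disjoint from both sheets. The sets $Q_0$ and $Q_0\cup Q_+$ are compact.

Let $A_\pm\subseteq Q_\pm$ be the relatively closed subset where $x\in A$. By \eqref{eq:delta} we have $A_-\cap Q_+=\emptyset$. By \eqref{eq:pullback},
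\[
i_{\partial_\tau}F_\infty^*d\lambda=e^{\sin\tau}\cos\tau\,f^*\alpha,
\]
so $Q_\pm$ can have a Lagrangian tangent space only at points of $A_\pm$.

By $(\ast)$, the set $C$ is not contained in $Q_0$. There remain two possibilities.

Suppose that $C\subseteq Q_0\cup Q_+$. Then $S=C\cap Q_+$ is non-empty and closed in $Q_+$, and near each point of $S$ the set $C$ lies in $Q_+$. By $(\ast)$, $S$ is open in $Q_+$ and contained in $A_+$. Hence $A_+=Q_+$.

Otherwise $S=C\setminus(Q_0\cup Q_+)$ is non-empty, and near each point of $S$ the set $C$ lies in $Q_-$. By $(\ast)$, $S$ is open in $Q_-$ and contained in $A_-$. Since $A_-$ misses $Q_0\cup Q_+$, we get $S=C\cap A_-$, which is closed in $Q_-$. Hence $A_-=Q_-$.

In either case $A=L$, that is, $f$ is Legendrian.
\end{proof}

\end{document}
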